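\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\DD}{\mathbb D}
\newcommand{\ep}{\epsilon}
\newcommand{\Coh}{\mathrm{Coh}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier-Mukai transforms and tilt stability]{Fourier-Mukai transforms of slope stable sheaves and tilt stability on elliptic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

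\begin{abstract}
Let $\Phi$ be a relative Fourier-Mukai transform between flat elliptic threefolds. We determine the objects $E$ of positive rank for which $\Phi E[1]$ is tilt stable, or tilt semistable, with respect to a polarisation near the fiber direction. In particular, slope stable reflexive sheaves are taken to tilt stable objects. The main step is to show that tilt stability agrees with Lo's limit tilt stability beyond a threshold depending only on the Chern character, which answers a question of Lo for objects of nonzero fiber degree. The threshold is linear in $\ch_3$, and this order of growth is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fourier-Mukai transform of a slope stable sheaf is in general a complex. One would like to recognise this complex as a stable object, for a notion of stability defined without reference to the transform. On elliptic surfaces this has been done using Bridgeland stability \cite{LLM,LM,Yos}. On threefolds, the natural candidate is the tilt stability of Bayer-Macr\`i-Toda \cite{BMT}.

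The closest result in this direction is due to Lo. Let $X=C\times S$, where $C$ is an elliptic curve and $S$ is a K3 surface of Picard rank 1. Lo defines \emph{limit tilt stability} by sending the polarisation to infinity along a hyperbola. For the relative transform $\Phi$ he proves \cite[Theorem 5.1]{Lo1}:
\begin{itemize}
\item[(A)] If $E$ is a slope stable torsion-free sheaf with $\Ext^1(T,E)=0$ for all $\Phi$-WIT$_0$ sheaves $T$ of dimension at most 1, then $\Phi E[1]$ is limit tilt stable.
\item[(B)] A limit tilt semistable object of nonzero fiber degree is transformed to a slope semistable sheaf, up to a modification in codimension 2.
\end{itemize}
In \cite{Lo2} this is extended to a class of $K$-trivial Weierstra{\ss} threefolds. These results do not show that $\Phi E[1]$ is tilt stable for any actual polarisation, and (B) is not a converse to (A). Lo asks in \cite[1.4.2]{Lo1} whether the walls for tilt stability along the hyperbola are bounded, and whether the bound depends only on the Chern classes.

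We answer both questions affirmatively for objects of nonzero fiber degree, which are the objects occurring in (A) and (B). We also replace (A) and (B) by an equivalence, valid for flat elliptic threefolds over any base.

\subsection{Main results}\label{sec-main}

Let $p:X\to S$ and $q:Y\to S$ be flat morphisms from smooth projective complex threefolds onto a smooth projective surface, whose general fibers are curves of genus one. Let $\Phi:D^b(Y)\to D^b(X)$ be an equivalence whose kernel is a $Y$-flat sheaf on $Y\times_SX$. We assume that the sheaves $P_y=\Phi\OO_y$ are 1-dimensional, and fix a $\mathbb Q$-divisor $B$ on $X$ such that
\begin{equation}\label{eq-hyp}
\ch_3^B(P_y)=0,\qquad \ch_3^B(P')<0\ \text{ for all } 0\neq P'\subsetneq P_y,
\end{equation}
where $\ch^B=e^{-B}\ch$. For the Poincar\'e sheaf of a Weierstra{\ss} threefold one can take $B=0$. More generally, Bridgeland-Maciocia \cite{BM} construct such equivalences from fine moduli spaces $Y$ of fiber sheaves that are stable for a polarisation, and then a multiple of that polarisation satisfies \eqref{eq-hyp}. Reducible fibers are allowed and no section is needed.

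Fix a $p$-ample $\mathbb Q$-divisor $\Theta$, the pullback $D$ of an ample $\mathbb Q$-divisor on $S$, and a real number $\alpha>0$. We consider the tilt slope
\[
\nu_\omega=\frac{\omega\ch_2^B-\frac{\omega^3}{6}\ch_0}{\omega^2\ch_1^B},\qquad \omega=t\Theta+sD,\quad ts=\alpha,\quad s>0 .
\]
By Lemma \ref{lem-gamma}, there are a curve class $\gamma$ on $Y$, positive on every nonzero effective divisor, and a number $\beta$ such that
\begin{equation}\label{eq-gamma}
\big(D\ch_2^B-\tfrac\alpha2\Theta D^2\ch_0\big)(\Phi E[1])=\gamma\ch_1(E)+\beta\rk E .
\end{equation}
Put $\mu_\gamma=\gamma\ch_1/\rk$. For $\mu\in\mathbb R$, let $\Cc_\mu$ consist of the $E\in D^b(Y)$ such that
\begin{itemize}
\item $H^0(E)$ is zero, or torsion-free and $\mu_\gamma$-semistable of slope $\mu$;
\item $H^1(E)$ is $\Phi$-WIT$_0$ of dimension at most 1, and $H^i(E)=0$ for $i\ne0,1$.
\end{itemize}
The symbol $(\le)$ stands for $\le$ in statements on semistability and for $<$ in statements on stability.

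\begin{theorem}\label{thm-main}
Let $E\in D^b(Y)$ have positive rank, and put $\mu=\mu_\gamma(E)$ and $F=\Phi E[1]$. There is a constant $\Lambda$, depending only on the data fixed above and on $\ch_0(F),\ch_1(F),\ch_2(F)$, such that for every real $s$ with
\[
s^2>\Lambda\,(1+|\ch_3(F)|)
\]
the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is $\nu_\omega$-(semi)stable.
\item[(b)] $F$ is limit tilt (semi)stable.
\item[(c)] $E\in\Cc_\mu$, and for every exact triangle $E'\to E\to E''$ with nonzero $E',E''\in\Cc_\mu$, the inequality $\nu_\omega(\Phi E'[1])\ (\le)\ \nu_\omega(\Phi E''[1])$ holds as $s\to\infty$.
\end{itemize}
\end{theorem}

For slope stable sheaves, condition (c) is simple.

\begin{corollary}\label{cor-sheaf}
Let $E$ be a $\mu_\gamma$-stable torsion-free sheaf, and let $s$ be as in Theorem \ref{thm-main}. Then $\Phi E[1]$ is $\nu_\omega$-stable if and only if every nonzero $\Phi$-WIT$_0$ subsheaf $T\subseteq E^{**}/E$ satisfies $\nu_\omega(\Phi T)<\nu_\omega(\Phi E[1])$ as $s\to\infty$. In particular, $\Phi E[1]$ is $\nu_\omega$-stable whenever $E$ is reflexive.
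\end{corollary}

Since $\Ext^1(T,E)=\Hom(T,E^{**}/E)$, the hypothesis in (A) says that no such $T$ exists. Thus Corollary \ref{cor-sheaf} strengthens (A), while (b) $\Rightarrow$ (c) contains (B). Example \ref{ex-product} shows that the hypothesis in (A) is not necessary.

\begin{corollary}\label{cor-moduli}
Fix a Chern character $w$ of positive rank on $Y$, let $v=-\Phi(w)$, and let $s$ be as in Theorem \ref{thm-main}. Then $\Phi[1]$ is an isomorphism from the moduli stack of objects of class $w$ satisfying (c) onto the moduli stack of $\nu_\omega$-(semi)stable objects of class $v$.
\end{corollary}

On a Weierstra{\ss} threefold with section $\Theta$, over an arbitrary base, every rational polarisation $\bar\omega=\Theta+p^*A$ satisfies $\bar\omega^2=\gamma$ for suitable $D$ and $\alpha$ (Proposition \ref{prop-W}). On $C\times S$ we recover the polarisations of \cite{Lo1}.

Although $\nu_\omega$ does not involve $\ch_3$, the threshold for $s^2$ must grow linearly in $|\ch_3|$, already on $C\times S$ (Example \ref{ex-sharp}). We do not compute $\Lambda$, and we do not treat objects $E$ of rank zero.

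\subsection{Idea of proofs of main results}

The usual wall and chamber structure for tilt stability \cite[Appendix B]{BMS} keeps the direction of $\omega$ fixed. Here the direction varies and approaches the boundary of the ample cone. We first show that, for a fixed Chern character, tilt stability along the tail of the hyperbola can be tested in a single heart. We then bound $\chi(W,G)$ from above, uniformly in $s$, for semistable objects $G$ and for the transforms $W$ of sufficiently positive bundles on $Y$. Applied to both factors on a wall, this bounds their Chern characters, and hence the position of the wall.

\subsection{Relations to other work}

Boundedness of walls along rays on surfaces is studied in \cite{LQ}. For 2-dimensional sheaves, varying polarisations are studied in \cite{PRT}, and adiabatic ones in \cite{Dia}. That stability in a given class depends only on one real linear functional is the principle behind Li's reduced stability conditions \cite{Li}. Tilt stability for mixed intersection classes appears in \cite{Sun}. Lemma \ref{lem-dual} is a variant of \cite[Proposition 5.1.3]{BMT}. Section \ref{sec-slope} follows the strategy of \cite[Section 5]{Lo1}, and the objects in (c) resemble Toda's limit stable objects \cite{Tod} and the $\pi$-stable pairs of \cite{OS}.

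\subsection{Outline of the paper}

Section \ref{sec-heart} changes the heart. Section \ref{sec-one} compares tilt and limit tilt stability for a single object. Sections \ref{sec-chi} and \ref{sec-walls} make the comparison uniform, proving (a) $\Leftrightarrow$ (b). Section \ref{sec-slope} proves (b) $\Leftrightarrow$ (c) and the corollaries, and Section \ref{sec-ex} contains examples.

\section{Preliminaries}

After rescaling $\Theta,D,\alpha$, we assume that $D=p^*D_S$ with $D_S$ very ample, and that $H=\Theta+k_0D$ is very ample for some $k_0\ge0$. Degrees on $S$ are taken with respect to $D_S$. We write $\Gamma$ for a general member of $|D_S|$ and $X_\Gamma,Y_\Gamma$ for its preimages. The fiber of $p$ over $z\in S$ is $X_z$, and its class is $f$. A \emph{fiber sheaf} is supported on finitely many fibers, and a \emph{vertical} sheaf is one whose support does not dominate $S$. We write $\Coh^{\le d}$ for the sheaves of dimension at most $d$, and $\|\cdot\|$ for a fixed norm on numerical classes.

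\subsection{Slope functions}

A \emph{slope function} is a function $\mu=\zeta\ch_1/\rk-c$, where $c\in\mathbb R$ and $\zeta$ is a movable curve class, i.e.\ one that is nonnegative on effective divisors. Torsion-free sheaves have Harder-Narasimhan (HN) and Jordan-H\"older filtrations for $\mu$ \cite[Section 2]{GKP}. Stability is open in the interior of the movable cone, and a $\zeta$-stable sheaf remains stable when a small positive multiple of an interior class is added to $\zeta$ \cite[Theorems 3.3, 3.4]{GKP}. On the interior, $\mu_{\max}$ is convex and $\mu_{\min}$ is concave, so both are continuous in $\zeta$.

We compute $\mu_{\min}$ of a sheaf on its torsion-free quotient, with $\mu_{\min}(0)=\infty$ and $\mu_{\max}(0)=-\infty$. Let $\mathcal T(\mu)$ consist of the sheaves with $\mu_{\min}>0$, and $\mathcal F(\mu)$ of the torsion-free sheaves with $\mu_{\max}\le0$. They define the heart
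\[
\Bc(\mu)=\langle\mathcal F(\mu)[1],\mathcal T(\mu)\rangle .
\]
A subobject $G$ of $T\in\Coh^{\le1}$ in $\Bc(\mu)$ is a subsheaf, because $H^{-1}(T/G)$ has the same $\ch_0,\ch_1$ as $G\in\mathcal T(\mu)$ and so vanishes. We say that an object $F$ \emph{has no points} if $\Hom(\Coh^{\le0},F)=0$. We set
\[
r=D^2\ch_1^B,\qquad \mu_f=r/\rk .
\]

\subsection{Tilt stability and limit tilt stability}

For large $s$ put
\[
\ep=\frac{\alpha}{s^2-k_0\alpha},\qquad \omega_\ep=D+\ep H,\qquad a(\ep)=\frac{\alpha\,\omega_\ep^3}{6\ep(1+k_0\ep)} .
\]
Then $\omega=(s-k_0t)\omega_\ep$, and $\nu_\omega$ is a positive multiple of
\[
\nu_\ep=\frac{\omega_\ep\ch_2^B-a(\ep)\rk}{\omega_\ep^2\ch_1^B},
\]
which is $+\infty$ when the denominator vanishes. The function $a(\ep)$ is analytic at $0$, and $a:=a(0)=\frac\alpha2\Theta D^2>0$.

Let $\Bc_\ep=\Bc(\omega_\ep^2\ch_1^B/\rk)$. An object $F$ is $\nu_\ep$-(semi)stable if $F\in\Bc_\ep$ and $\nu_\ep(G)\ (\le)\ \nu_\ep(Q)$ for all exact triangles $G\to F\to Q$ with nonzero $G,Q\in\Bc_\ep$. As in \cite[Section 4]{Lo1}, let $\Bc^l$ consist of the objects lying in $\Bc_\ep$ for all small $\ep>0$. An object $F\in\Bc^l$ is \emph{limit tilt (semi)stable} if, for each such triangle in $\Bc^l$, the inequality holds for all small $\ep$.

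Let $\Bc^\circ$ consist of the complexes in degrees $-1,0$ with $H^{-1}$ torsion-free and
\[
\mu_{f,\max}(H^{-1})<0<\mu_{f,\min}(H^0).
\]
It is closed under extensions. Since $\omega_\ep^2=D^2+2\ep DH+\ep^2H^2$, we have $\Bc^\circ\subseteq\Bc^l$, and objects of $\Bc^l$ satisfy the corresponding weak inequalities.

\subsection{Estimates for sheaves}

\begin{lemma}\label{lem-eff}
There is $c>0$ such that $H^2Z\le c\,DHZ$ for all effective divisors $Z$. Hence $DH$ is in the interior of the movable cone, and effective divisors of bounded $DH$-degree lie in finitely many numerical classes.
\end{lemma}

\begin{proof}
Containing a given curve imposes at least four conditions on $|3H|$, so a general member is finite over $S$. Take two such members $Z_1,Z_2$, and take $c$ so that $cD-H$ is ample on both. A prime divisor $Z$ differs from some $Z_i$, and then $(cD-H)Z_iZ\ge0$.
\end{proof}

\begin{lemma}\label{lem-BG}
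Let $\omega'=D+uH$ and $\omega''=H+kD$ with $u,k\ge0$. Let $B'$ be a real divisor, and $A$ a torsion-free sheaf that is semistable for $\mu=\omega'\omega''\ch_1^{B'}/\rk$. Put $\xi=\ch_1^{B'}(A)/\rk A$. Then
\[
\frac{2\omega'\ch_2^{B'}(A)}{\rk A}\le\omega'\xi^2\le\frac{\mu(A)^2}{\omega'(\omega'')^2},
\]
and the same holds with $\omega',\omega''$ interchanged. If instead $A$ is $\mu_f$-semistable of slope $0$, then $D\ch_2^B(A)\le0$.
\end{lemma}

\begin{proof}
The second inequality is the Hodge index theorem. The first is the Bogomolov inequality, which holds for rational ample $\omega',\omega''$ by \cite[Theorem 3.2]{Lan}. It extends to our classes for stable $A$ by openness of stability. It then extends to semistable $A$ by a Jordan-H\"older filtration and the Hodge index theorem.

For the last claim we may assume $A$ is $\mu_f$-stable. It is then stable for $D(H+kD)$ with $k\gg0$, and $D^2\xi=0$ implies $D\xi^2\le0$.
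\end{proof}

\begin{lemma}\label{lem-quad}
Let $A$ range over torsion-free sheaves whose ranks and HN slopes with respect to $DH$ are bounded. Then for some $\eta>0$,
\[
D\ch_2(A)\le O(1)-\eta\|D\ch_1(A)\|^2,\qquad H\ch_2(A)\le O(1)-\eta\|\ch_1(A)\|^2 .
\]
\end{lemma}

\begin{proof}
On the hyperplane $DH\xi=0$ the form $H\xi^2$ is negative definite. The form $D\xi^2$ is negative definite there modulo its radical $\{\xi:D\xi\equiv0\}$. Apply the first inequality of Lemma \ref{lem-BG}, with $u=k=0$, to the HN factors of $A$, and add.
\end{proof}

A sheaf is \emph{generated by} $W$ if it is a quotient of some $W^{\oplus n}$.

\begin{lemma}\label{lem-gen}
Fix vector bundles $W,W'$ on $X$. Let $T$ range over torsion sheaves generated by $W$ with $DH\ch_1(T)$ bounded. Then $H\ch_2(T)$ is bounded below, and $h^1(T\otimes W'|_{X_\Gamma})$ is bounded.
\end{lemma}

\begin{proof}
Let $M$ be the restriction of $T\otimes W'$ to $X_\Gamma$ or to a general member of $|H|$. For a fixed $j\ge0$ it is generated by $\OO(-jH)$, so it is filtered by sheaves $\OO_Z(-jH)$ with $\dim Z\le1$. The 1-dimensional $Z$ have bounded total degree by Lemma \ref{lem-eff}.

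If $Z$ has degree $e$, forms of degree $n\ge e-1$ surject onto the functions on a general hyperplane section of $Z$. Hence $H^1(\OO_Z(n-1))$ injects into $H^1(\OO_Z(n))$ for these $n$, and so vanishes. This gives $h^1(\OO_Z(-j))\le e(e+j)$. Thus $h^1(M)$ is bounded and $\chi(M)$ is bounded below. Riemann-Roch gives the bound on $H\ch_2(T)$.
\end{proof}

We will also use the Le Potier-Simpson estimate \cite[Section 3.3]{HL}: on a fixed smooth polarised variety, $h^0$ of a torsion-free sheaf is bounded in terms of its rank and $\mu_{\max}$.

\subsection{The Fourier-Mukai transform}

Put $\Psi=\Phi^{-1}[-1]$. Both $\Phi$ and $\Psi$ commute with tensor products by objects pulled back from $S$. The functor $\Phi$ takes sheaves to complexes in degrees $0,1$. Hence $\Phi(\Coh(Y))[1]$ is a tilt of $\Coh(X)$, and $\Psi$ also takes sheaves to degrees $0,1$. A sheaf is WIT$_i$ if its transform is concentrated in degree $i$. For either functor, the WIT$_0$ and WIT$_1$ sheaves form a torsion pair. The sheaf $\Phi^iA=H^i(\Phi A)$ is $\Psi$-WIT$_{1-i}$, and likewise with $\Phi,\Psi$ interchanged.

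Stability of pure 1-dimensional fiber sheaves on $X$ refers to the slope $\ch_3^B/H\ch_2$. By \eqref{eq-hyp}, each $P_y$ is stable of slope $0$.

\begin{lemma}\label{lem-fiber}
Each $\Psi\OO_x$ is a pure 1-dimensional sheaf. Let $Q$ be a stable fiber sheaf on $X$. If its slope is positive, then $\Psi Q$ is a sheaf. If its slope is negative, then $\Phi^{-1}Q$ is a pure 1-dimensional sheaf. If its slope is zero, then $Q\cong P_y$ for some $y$.
\end{lemma}

\begin{proof}
For any fiber sheaf $Q$, the complex $M=\Phi^{-1}Q$ sits in degrees $-1,0$ and is supported on fibers. If $\Hom(Q,P_y)=0$ for all $y$, then $H^0(M)=0$.

If $\Hom(P_y,Q)=0$ for all $y$, then $\Hom(\OO_y,M[i])=0$ for $i\le0$. So $H^{-1}(M)$ has depth at least 2 at every closed point, and must vanish. Moreover $H^0(M)$ is pure.

The claims follow from these two observations and from $\Hom(\OO_y,\Psi\OO_x)=\Hom(P_y,\OO_x[-1])=0$.
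\end{proof}

\section{Changing the heart}\label{sec-heart}

\subsection{Functionals with a gap}

Let $\ell:K(X)\to\mathbb R$ be additive and $\mu$ a slope function. An object $F\in\Bc(\mu)$ is \emph{$\ell$-semistable} if $\ell(F)=0$ and $\ell(G)\le0$ for all subobjects $G$. Such objects are closed under extensions. If $G\subseteq F$ has $\ell(G)=0$, then $G$ and $F/G$ are again $\ell$-semistable.

We say $\ell$ has \emph{gap} $g>0$ for $\mu$ if $\ell(A)<0$ for every nonzero torsion-free $\mu$-semistable sheaf $A$ with $|\mu(A)|<g$. A subobject $G\subseteq F$ is then called \emph{deep} if
\[
\mu_{\min}(H^0(G))\ge g,\qquad \mu_{\max}(H^{-1}(F/G))\le-g .
\]

\begin{lemma}\label{lem-deep}
If $G\subseteq F$ is not deep, there is a deep subobject $G'\subseteq F$ with $\rk G'<\rk G$ and $\ell(G')>\ell(G)$. In particular, an $\ell$-semistable object $F$ satisfies
\begin{equation}\label{eq-deep}
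\mu_{\min}(H^0(F))\ge g,\qquad\mu_{\max}(H^{-1}(F))\le-g .
\end{equation}
\end{lemma}

\begin{proof}
If the last HN factor $A$ of $H^0(G)$ has slope less than $g$, replace $G$ by the kernel of $G\to A$. If the first HN factor $A$ of $H^{-1}(F/G)$ has slope greater than $-g$, replace $G$ by the preimage of $A[1]$. Either step subtracts the class of $A$, so it lowers the rank and raises $\ell$. The process stops, since every subobject has rank at least $-\rk H^{-1}(F)$. For \eqref{eq-deep}, take $G=F$ and $G=0$.
\end{proof}

\begin{lemma}\label{lem-move}
Let $\mu_\tau$ be a continuous family of slope functions over an interval, with curve classes in the interior of the movable cone. Suppose $\ell$ has gap $g_\tau$ for $\mu_\tau$, with $g_\tau$ continuous.
\begin{itemize}
\item[(i)] Suppose $F\in\Bc(\mu_\tau)$ for all $\tau$, and that for some $\tau$ it has a subobject with $\ell>0$. Then there is a morphism $G\to F$ with $\ell(G)>0$ that is a deep subobject for every $\tau$.
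\item[(ii)] The class of $\ell$-semistable objects of $\Bc(\mu_\tau)$ is independent of $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Among the subobjects with $\ell>0$, for all $\tau$, choose $G$ of minimal rank, and let $Q$ be the cone of $G\to F$. Then $G$ is a subobject in $\Bc(\mu_\tau)$ exactly when $\mu_{\tau,\min}(H^0(G))>0$ and $\mu_{\tau,\max}(H^{-1}(Q))\le0$. Whenever this holds, $G$ is deep, by minimality and Lemma \ref{lem-deep}. By continuity, the set of such $\tau$ is both open and closed.

(ii) Suppose $F$ is $\ell$-semistable at $\tau_0$. Consider the open set where $\mu_{\tau,\max}(H^{-1}(F))<0<\mu_{\tau,\min}(H^0(F))$, and let $J$ be its component containing $\tau_0$. By (i), $F$ is $\ell$-semistable throughout $J$. By \eqref{eq-deep}, $J$ is closed.
\end{proof}

\subsection{One heart for all small $\ep$}

From now on we fix a Chern character $v$ on $X$ with $r(v)>0$. Then $\nu(\ep):=\nu_\ep(v)$ is analytic at $0$. Put
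\[
\ell_\ep=\omega_\ep\ch_2^B-a(\ep)\rk-\nu(\ep)\,\omega_\ep^2\ch_1^B=\omega_\ep\ch_2^{B_\ep}-b_\ep\rk,
\]
where $B_\ep=B+\nu(\ep)\omega_\ep$ and $b_\ep=a(\ep)+\nu(\ep)^2\omega_\ep^3/2$. These data do not depend on $\ch_3(v)$. We have $\ell_\ep(v)=0$, $b_0=a$, and
\begin{equation}\label{eq-expand}
\ell_\ep=\ell_0+\ep H\ch_2+\ep\,O(|\rk|+\|\ch_1\|).
\end{equation}
For $k\ge0$ set
\[
\mu_k=D(H+kD)\ch_1^{B_0}/\rk=\mu_0+k\mu_f,\qquad \Ac=\Bc(\mu_0),\qquad\varrho=DH\ch_1^{B_0}.
\]
Note that $\varrho\ge0$ on $\Ac$. Put $g_k=\sqrt{aD(H+kD)^2}$, which tends to $\infty$ with $k$. By Lemma \ref{lem-BG},
\begin{equation}\label{eq-gapk}
\ell_0(A)\le-a/2\quad\text{if $A$ is $\mu_k$-semistable and }|\mu_k(A)|<g_k .
\end{equation}
By Lemma \ref{lem-move}, the $\ell_0$-semistable objects of $\Bc(\mu_k)$ form a class $\Sc_0$ independent of $k$. Letting $k\to\infty$ in \eqref{eq-deep} gives $\Sc_0\subseteq\Bc^\circ$.

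\begin{proposition}\label{prop-heart}
There is $\ep_1>0$, independent of $\ch_3(v)$, such that for $0<\ep\le\ep_1$:
\begin{itemize}
\item[(i)] $\ell_\ep$ has gap $\sqrt a/2$ for $\mu_0$ and $\mu_1$, and gap $\sqrt{2b_\ep\omega_\ep^3}$ for $\tilde\mu_\ep:=\omega_\ep^2\ch_1^{B_\ep}/\rk$.
\item[(ii)] The hearts $\Bc_\ep$, $\Bc(\tilde\mu_\ep)$, $\Ac$ and $\Bc(\mu_1)$ have the same class $\Sc_\ep$ of $\ell_\ep$-semistable objects.
\item[(iii)] An object $F$ of class $v$ is $\nu_\ep$-semistable if and only if it lies in $\Sc_\ep$ and has no points. It is $\nu_\ep$-stable if and only if, in addition, there is no exact triangle $G\to F\to Q$ with $G,Q\in\Sc_\ep\setminus\Coh^{\le0}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\omega',\omega''$ as in Lemma \ref{lem-BG}, with $0\le u\le\ep\le1$ and $0\le k\le1/\ep$. Then $\omega_\ep=x\omega'+y\omega''$ with $x,y\in[0,1]$, and the denominators in that lemma are at least 1. So a sheaf $A$ that is semistable for $\mu=\omega'\omega''\ch_1^{B_\ep}/\rk$ satisfies
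\[
\ell_\ep(A)\le(\mu(A)^2-b_\ep)\rk A .
\]
Thus $\ell_\ep$ has gap $\sqrt{b_\ep}$ on this whole rectangle of slope functions.

For $u=0$ and $k\in\{0,1\}$, the function $\mu$ differs from $\mu_k$ by a constant of size $O(\ep)$. For $(u,k)=(\ep,1/\ep)$ it is a multiple of $\tilde\mu_\ep$, for which Lemma \ref{lem-BG} gives the gap $\sqrt{2b_\ep\omega_\ep^3}$. This exceeds $|\nu(\ep)|\omega_\ep^3$, the distance from $\tilde\mu_\ep$ to the slope function defining $\Bc_\ep$. Adding a constant $c$ to a slope function decreases the gap by at most $|c|$. This proves (i), and (ii) follows from Lemma \ref{lem-move}.

An object of $\Bc_\ep$ with $\omega_\ep^2\ch_1^B=0$ has $H^{-1}$ semistable of slope $0$ and $H^0\in\Coh^{\le1}$. So it has $\ell_\ep>0$ unless it lies in $\Coh^{\le0}$. Consider a short exact sequence $0\to G\to F\to Q\to0$ in $\Bc_\ep$ with $G,Q\ne0$. If $G\in\Coh^{\le0}$ then $\nu_\ep(G)>\nu_\ep(Q)$, and if $Q\in\Coh^{\le0}$ then $\nu_\ep(G)<\nu_\ep(Q)$. In all other cases
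\begin{equation}\label{eq-sign}
\nu_\ep(G)-\nu_\ep(Q)\ \text{ has the sign of }\ \ell_\ep(G).
\end{equation}
This proves (iii).
\end{proof}

If $G\in\Sc_\ep$ has no points and $\ep>0$, then $\Hom(\Coh^{\le1},G)=0$, since $\ell_\ep$ is positive on 1-dimensional sheaves. In the heart $\Ac$, the word deep refers to the gap $\sqrt a/2$.

\section{Tilt stability vs limit tilt stability}\label{sec-one}

In this section the object $F$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem-finite}
Let $F\in\Ac$, and let $J\subset(0,\ep_1]$ be compact. Consider the deep subobjects $G\subseteq F$ with $\ell_\ep(G)\ge0$ for some $\ep\in J$. They give rise to only finitely many functions $\ep\mapsto\ell_\ep(G)$. If $F\in\Sc_0$, the same holds for $J=(0,\ep_1]$.
\end{lemma}

\begin{proof}
Let $G$ be deep. Put $K=H^{-1}(F/G)$, and let $I$ be the image of $H^0(G)$ in $H^0(F)$, with torsion subsheaf $I_t$. Then
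\[
[G]=[K]+[I/I_t]+[I_t]-[H^{-1}(F)].
\]
The HN slopes of $K$ for $\mu_0$ are at most $-\sqrt a/2$, and $-\varrho(K)\le\varrho(F)$. The HN slopes of $I/I_t$ are positive, and it is a subsheaf of a fixed torsion-free sheaf. Hence Lemma \ref{lem-quad} applies to $K$ and to $I/I_t$.

The sheaf $I_t$ lies in the torsion subsheaf $T$ of $H^0(F)$, so $\ch_1(I_t)$ is bounded. If $Z$ is $X_\Gamma$ or a general member of $|H|$, then $\chi(I_t|_Z)\le h^0(T|_Z)$. So $D\ch_2(I_t)$ and $H\ch_2(I_t)$ are bounded above. Altogether,
\begin{equation}\label{eq-sub}
\rk G=O(1),\qquad D\ch_2(G)\le O(1),\qquad H\ch_2(G)\le O(1)-\eta\|\ch_1(G)\|^2 .
\end{equation}

Suppose $\ell_\ep(G)\ge0$ with $\ep\in J$. We have $\ell_0(G)\le O(1+\|\ch_1(G)\|)$ in general, and $\ell_0(G)\le0$ if $F\in\Sc_0$. In both cases of the lemma, \eqref{eq-expand} gives $H\ch_2(G)\ge-O(1+\|\ch_1(G)\|)$. With \eqref{eq-sub}, this bounds $\ch_1(G)$ and $H\ch_2(G)$. Then $\ell_\ep(G)\ge0$ bounds $D\ch_2(G)$ from below. These invariants are discrete, and together with the rank they determine the function.
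\end{proof}

\begin{proposition}\label{prop-limit}
For an object $F$ of class $v$, the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is $\nu_\ep$-(semi)stable for all small $\ep$.
\item[(ii)] $F$ is limit tilt (semi)stable.
\item[(iii)] $F$ lies in $\Bc^\circ$ and has no points, and for every exact triangle $G\to F\to Q$ with $G,Q\in\Bc^\circ\setminus\Coh^{\le0}$ we have $\ell_\ep(G)\ (\le)\ 0$ for all small $\ep$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from the definitions.

(ii) $\Rightarrow$ (iii). A nonzero map $\OO_x\to F$ would be injective in $\Bc_\ep$ for all small $\ep$, and would destabilise $F$. By \eqref{eq-sign}, it remains to show $F\in\Bc^\circ$. Suppose the first $\mu_f$-HN factor $A$ of $H^{-1}(F)$ has slope $0$. Then $A[1]$ is a subobject of $F$ in $\Bc^l$, and $\ell_0(A[1])>0$ by Lemma \ref{lem-BG}, a contradiction. Likewise, a last HN factor of $H^0(F)$ of slope $0$ would be a quotient with $\ell_0<0$.

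(iii) $\Rightarrow$ (i). Since $F\in\Bc^\circ$, it lies in $\Bc(\mu_k)$ for all large $k$. If $F\notin\Sc_0$, Lemma \ref{lem-move}(i) gives a subobject $G$ with $\ell_0(G)>0$ that is deep for all large $k$. As $g_k\to\infty$, both $G$ and $F/G$ lie in $\Bc^\circ$, contradicting (iii). So $F\in\Sc_0$.

Choose $\ep_F>0$ so that each of the finitely many analytic functions in Lemma \ref{lem-finite} has constant sign on $(0,\ep_F)$. Let $\ep<\ep_F$, and let $G\subseteq F$ be deep in $\Ac$ with $\ell_\ep(G)\ge0$. Then $\ell_0(G)\ge0$, so $G,F/G\in\Sc_0\subseteq\Bc^\circ$. By (iii), $\ell_\ep(G)=0$, and in the stable case $G$ or $F/G$ lies in $\Coh^{\le0}$. Lemma \ref{lem-deep} and Proposition \ref{prop-heart}(iii) now give (i).
\end{proof}

\section{A uniform bound on Euler characteristics}\label{sec-chi}

For $m>0$, let $\Sc_\ep(m)$ consist of the objects of $\Sc_\ep$ that have no points and satisfy $\varrho\le m$. Call a vector bundle $W$ an \emph{$N$-test bundle for $B$} if every fiber sheaf $Q$ generated by $W$ with $H\ch_2(Q)\le N$ satisfies $\ch_3^B(Q)\ge0$.

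\subsection{Morphisms from test bundles}

\begin{proposition}\label{prop-hom}
For every $m$ there is $N$ with the following property. For each $N$-test bundle $W$ for $B$, there are $C_W,\ep_W>0$ such that $\dim\Hom(W,G)\le C_W$ for all $0<\ep\le\ep_W$ and all $G\in\Sc_\ep(m)$.
\end{proposition}

\begin{proof}
Here bounded means bounded independently of $G$ and $\ep$. Put $K=H^{-1}(G)$, let $T$ be the torsion subsheaf of $H^0(G)$, and put $A=H^0(G)/T$. The nonnegative numbers $-\varrho(K),\varrho(T),\varrho(A)$ have sum at most $m$. By \eqref{eq-deep}, the ranks and $\mu_0$-HN slopes of $K$ and $A$ are bounded. So is $\ch_1(T)$. Choose $N$ so that, for all $G$,
\begin{equation}\label{eq-N}
(Hf)\rk K+DH\ch_1(T)\le N .
\end{equation}

For torsion-free sheaves $K'$ of bounded rank and bounded HN slopes, Lemma \ref{lem-quad} and \eqref{eq-expand} give
\begin{equation}\label{eq-tf}
\ell_\ep(K')\le\ell_0(K')+O(\ep),\qquad \ell_0(K')\le O(1)-\eta\|D\ch_1(K')\|^2 .
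\end{equation}
Since $K[1]\subseteq G$, we have $\ell_\ep(K)\ge0$. Hence $\ell_\ep(K)$, $D\ch_1(K)$ and $D\ch_2(K)$ are bounded. The preimage in $G$ of a subsheaf $T'\subseteq T$ is a subobject, so $\ell_\ep(T')\le\ell_\ep(K)$. Therefore
\begin{equation}\label{eq-T}
\omega_\ep\ch_2(T')\le O(1).
\end{equation}

\emph{Step 1: $\mu_{f,\max}(K)<0$ for small $\ep$.} Suppose not. Then $\mu_{k,\max}(K)>-g_k$ for large $k$. Since $\mu_{0,\max}(K)\le0$, continuity gives a $k$ with $\mu_{k,\max}(K)\in(-g_k,0]$. By \eqref{eq-gapk}, there are then $k\ge0$ and $K'\subseteq K$ with
\[
K/K'\in\mathcal F(\mu_k),\qquad\ell_0(K')\le-a/2 .
\]
Choose such a pair with $\rk K'$ maximal. For no $k'\ge0$ does $\mu_{k',\max}(K/K')$ lie in $(-g_{k'},0]$, since otherwise we could enlarge $K'$ by the first HN factor. By continuity, $K/K'\in\mathcal F(\mu_0)$.

Thus $K'[1]\subseteq G$ in $\Ac$. It follows that $K'$ has bounded HN slopes and $\ell_\ep(K')\ge0$. By \eqref{eq-tf}, $0\le-a/2+O(\ep)$, which is false for small $\ep$.

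\smallskip
From now on, bounds may depend on $W$.

\emph{Step 2: $p_*(K\otimes W^*)=0$.} Otherwise the image $K'$ of $W\otimes p^*p_*(K\otimes W^*)\to K$ is nonzero. For general $z$, the sheaf $K'|_{X_z}$ is generated by $W$ and has $H\ch_2\le N$. It has $\ch_3^B=f\ch_1^B(K')<0$ by Step 1. This contradicts the test property.

\smallskip
\emph{Step 3: $R=R^1p_*(K\otimes W^*)$ has bounded rank, and the degrees of its subsheaves are bounded above.} By Step 2,
\[
\chi(R\otimes^L\OO_\Gamma(j))=-\chi(K\otimes W^*\otimes^L\OO_{X_\Gamma}(jD)).
\]
The right side is linear in $\rk K$, $D\ch_1(K)$ and $D\ch_2(K)$. Taking $j=0,1$ shows that $R$ has bounded rank and degree. It therefore suffices to bound from below the slope of a torsion-free semistable quotient $V$ of $R$.

Grothendieck duality gives a nonzero map $K\to W(K_{X/S})\otimes p^*V$. For a fixed $j$, the bundle $W(K_{X/S})$ is a subbundle of a sum of copies of $\OO(jH)$. So there is a nonzero map $K\to p^*V(jH)$. The sheaf $p^*V$ is semistable for $DH$, with slope $Hf$ times that of $V$. Indeed, $V$ is semistable on a general curve $\Gamma'\in|nD_S|$ for suitable large $n$, by the Mehta-Ramanathan theorem. It stays semistable on the finite cover of $\Gamma'$ cut out on $X_{\Gamma'}$ by a general member of $|H|$. Since $\mu_{0,\min}(K)$ is bounded below, so is the slope of $V$.

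\smallskip
\emph{Step 4: reduction to a torsion sheaf on $S$.} For a fixed $j$, embed $A\otimes W^*$ in a sum of copies of $A(jH)$. The subsheaf of $A(jH)$ generated by global sections has effective $\ch_1$ of bounded $DH$-degree, and hence of bounded $H^2$-degree. Its HN slopes for $H^2$ are nonnegative, so they are bounded. By the Le Potier-Simpson estimate, $\dim\Hom(W,A)$ is bounded.

Let $T'$ be the image of $W\otimes\Hom(W,T)\to T$, and let $G'\subseteq G$ be its preimage. Then $\Hom(W,G')$ is the kernel of $\Hom(W,G)\to\Hom(W,A)$. By Step 2, $Rp_*(G'\otimes W^*)$ has no cohomology in negative degrees. Writing $U$ for its cohomology sheaf in degree $0$, we get $\Hom(W,G')=H^0(S,U)$ and an exact sequence
\[
0\to R\to U\to p_*(T'\otimes W^*).
\]

The last term has bounded rank. By Lemma \ref{lem-gen} and \eqref{eq-T}, $D\ch_2(T')$ is bounded above. By Lemma \ref{lem-gen} again, $h^0(T'\otimes W^*|_{X_\Gamma})$ is bounded. For a subsheaf $V\subseteq p_*(T'\otimes W^*)$ and general $\Gamma$, the sheaf $V|_\Gamma$ embeds in $p_*(T'\otimes W^*|_{X_\Gamma})$. So $\chi(V|_\Gamma)$ is bounded above, and hence so is $\deg V$.

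With Step 3, this shows that $U$ has bounded rank and that its subsheaves have degrees bounded above. Its torsion subsheaf $U_t$ thus has bounded degree, and $h^0(U/U_t)$ is bounded by the Le Potier-Simpson estimate. If $H^0(U_t(-kD_S))=0$ with $k\ge0$, then $h^0(U_t)\le k\deg U_t$. So the next step completes the proof.

\smallskip
\emph{Step 5: if $H^0(U_t(-kD_S))\ne0$, then $k$ is bounded above.} A section gives a subsheaf $\OO_\Sigma(kD_S)\subseteq U_t$, where $\Sigma\subsetneq S$ is a subscheme of bounded degree. By adjunction we obtain a nonzero map $W(kD)\otimes p^*\OO_\Sigma\to G'\subseteq G$. Divide the source by a maximal subsheaf on which the map vanishes. We get a map $L\to G$ that is nonzero on every nonzero subsheaf of $L$. The sheaf $L$ is vertical with bounded $\ch_1$. It has dimension 2, because $\Hom(\Coh^{\le1},G)=0$.

Let $K''$ be $H^{-1}$ of the cone, so that there is an exact sequence
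\begin{equation}\label{eq-cone}
0\to K\to K''\to L\to T .
\end{equation}
The torsion subsheaf of $K''$ embeds in $L$, and $L\to G$ vanishes on it. So $K''$ is torsion-free. By \eqref{eq-deep} we have $\tilde\mu_{\ep,\max}(K)\le-\sqrt{2b_\ep\omega_\ep^3}$, which has order $\sqrt\ep$. On the other hand, $\omega_\ep^2\ch_1(L)=O(\ep)$. Thus $K''\in\mathcal F(\tilde\mu_\ep)$ for small $\ep$, and $L$ is a subobject of $G$ in $\Bc(\tilde\mu_\ep)$. The inequality $\ell_\ep(L)\le0$ then gives
\begin{equation}\label{eq-L}
D\ch_2^B(L)+\ep H\ch_2(L)\le O(\ep).
\end{equation}

We claim that $D\ch_2^B(L)\ge0$. This number is $\ch_3^B$ of the fiber sheaf $L|_{X_\Gamma}$. Filter that sheaf by the powers of the maximal ideals of points $z\in\Gamma$. Each graded piece is a quotient of some $L|_{X_z}$, and so is generated by $W$. As $\Gamma$ is general, $K''$ is locally free at the generic points of $X_z$. Hence \eqref{eq-cone} and \eqref{eq-N} give
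\[
H\ch_2(L|_{X_z})\le(Hf)\rk K+DH\ch_1(T)\le N .
\]
By the test property each graded piece has $\ch_3^B\ge0$, proving the claim.

Now \eqref{eq-L} gives $H\ch_2(L)\le O(1)$. Since $L(-kD)$ is generated by $W$, Lemma \ref{lem-gen} gives $H\ch_2(L)-k\,DH\ch_1(L)\ge-O(1)$. As $DH\ch_1(L)\ge1$, the integer $k$ is bounded above.
\end{proof}

\subsection{Duality}

Put $\DD=R\mathcal Hom(-,\OO_X)[1]$. Section \ref{sec-heart} and Proposition \ref{prop-hom} do not use $\Phi$ or \eqref{eq-hyp}, so they also apply with $(-B,\DD v)$ in place of $(B,v)$. We mark the resulting objects with $\vee$. Thus $\ell_\ep^\vee\circ\DD=-\ell_\ep$ and $\varrho^\vee\circ\DD=\varrho$.

\begin{lemma}\label{lem-dual}
If $G\in\Sc_\ep(m)$, then the standard truncation $\widetilde G=\tau_{\le0}\DD G$ lies in $\Sc_\ep^\vee(m)$.
\end{lemma}

\begin{proof}
Let $Q$ lie in one of the hearts $\Ac,\Ac^\vee$, and dualise its two cohomology sheaves. We find that $\DD Q$ sits in degrees $-1,\dots,2$, with $H^{-1}(\DD Q)=H^0(Q)^*$, $H^1(\DD Q)\in\Coh^{\le1}$ and $H^2(\DD Q)\in\Coh^{\le0}$. The torsion-free quotient of $H^0(\DD Q)$ agrees with $H^{-1}(Q)^*$ in codimension one. So $\DD Q$ has no negative cohomology with respect to the other heart. If $\mu_{\max}(H^{-1}(Q))<0$, its zeroth cohomology with respect to that heart is $\tau_{\le0}\DD Q$. In particular $\widetilde G\in\Ac^\vee$.

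If $M$ is a pure 1-dimensional sheaf, then $\DD(M[-1])$ and $\DD(\OO_x[-2])$ lie in $\Coh^{\le1}$, so they have no nonzero maps to $G$. Hence $H^2(\DD G)=0$ and $H^1(\DD G)\in\Coh^{\le0}$. It follows that $\DD\widetilde G$ is an extension of a 0-dimensional sheaf by $G$, so it lies in $\Sc_\ep$. Also $\Hom(\OO_x,\widetilde G)=\Hom(G,\OO_x[-2])=0$.

Let $Q$ be the quotient of $\widetilde G$ by a deep subobject. By the first paragraph, $\tau_{\le0}\DD Q$ is a subobject of $\DD\widetilde G$ in $\Ac$. Therefore
\[
-\ell_\ep^\vee(Q)=\ell_\ep(\tau_{\le0}\DD Q)-\ell_\ep(H^1(\DD Q))\le0 .
\]
By Lemma \ref{lem-deep}, $\widetilde G$ is $\ell_\ep^\vee$-semistable.
\end{proof}

\subsection{Existence of test bundles}

Write $W^\dagger=W^*(-K_X)$.

\begin{lemma}\label{lem-test}
For every $N$, the space $K_{\rm num}(X)_{\mathbb Q}$ is spanned by $N$-test bundles $W$ for $B$ such that $W^\dagger$ is an $N$-test bundle for $-B$.
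\end{lemma}

\begin{proof}
Let $V$ be a vector bundle on $Y$, let $\OO_Y(1)$ be ample, and put $W=\Phi(V(n))$. The class of $W$ is polynomial in $n$, so $[\Phi V]$ lies in the span of these classes for $n\gg0$. It thus suffices to show that $W$ has the required properties for $n\gg0$.

The sheaves $\Psi\OO_x$ form a bounded family of pure 1-dimensional sheaves. So for $n\gg0$, the group $\Hom(W,\OO_x[i])=\Ext^{i+1}(V(n),\Psi\OO_x)$ vanishes for all $x$ and all $i\ne0$. Hence $W$ is a vector bundle.

If $W$ is not an $N$-test bundle, it has a nonzero map to a stable fiber sheaf $Q$ of negative slope with $H\ch_2(Q)\le N$. Embedding $Q$ in a twist $Q(jH)$, we may assume that its slope lies in $[-1,0)$. Such sheaves $Q$ form a bounded family. By Lemma \ref{lem-fiber}, the $\Phi^{-1}Q$ form a bounded family of pure 1-dimensional sheaves. So $\Hom(V(n),\Phi^{-1}Q)=0$ for all of them when $n\gg0$, a contradiction.

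If $W^\dagger$ is not an $N$-test bundle for $-B$, it has a nonzero map to a fiber sheaf $Q'$ that is stable of negative slope for $-B$. Then $Q=\mathcal Ext^2(Q',\OO_X)$ is stable of positive slope for $B$. By Serre duality and Lemma \ref{lem-fiber},
\[
\Hom(W^\dagger,Q')^*=\Ext^1(W,Q)=\Ext^2(V(n),\Psi Q)=0,
\]
again a contradiction.
\end{proof}

\begin{proposition}\label{prop-chi}
For every $m$ there are finitely many bundles $W_i$ spanning $K_{\rm num}(X)_{\mathbb Q}$, and constants $C_m,\ep_m>0$ independent of $\ch_3(v)$, such that $\chi(W_i,G)\le C_m$ for all $0<\ep\le\ep_m$ and $G\in\Sc_\ep(m)$.
\end{proposition}

\begin{proof}
Take $N$ large enough for Proposition \ref{prop-hom} to apply to both $\Sc_\ep(m)$ and $\Sc_\ep^\vee(m)$, and take $W$ as in Lemma \ref{lem-test}. The groups $\Ext^j(W,G)$ vanish unless $-1\le j\le3$. By Serre duality,
\[
\Ext^2(W,G)^*=\Hom(W^\dagger,\DD G)=\Hom(W^\dagger,\widetilde G).
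\]
So $\chi(W,G)\le\dim\Hom(W,G)+\dim\Hom(W^\dagger,\widetilde G)$. Both terms are bounded, by Proposition \ref{prop-hom} and Lemma \ref{lem-dual}.
\end{proof}

\section{Boundedness of mini-walls}\label{sec-walls}

Put $M=1+|\ch_3(v)|$. All constants in this section are independent of $\ch_3(v)$.

\begin{lemma}\label{lem-wall}
There is $\eta\in(0,\ep_1]$ with the following property. Suppose $0<\ep<\eta/M$, that $F$ is $\nu_\ep$-semistable of class $v$, and that $G\subseteq F$ in $\Ac$ satisfies $\ell_\ep(G)=0$. Then $\ell_\tau(G)=0$ for all $\tau$.
\end{lemma}

\begin{proof}
Put $Q=F/G$ and $K=H^{-1}(Q)$. A 0-dimensional subobject of $Q$ is an extension of a subsheaf of $H^0(Q)$ by a subsheaf of $K^{**}/K$, so there is one of maximal length. Enlarging $G$ by it does not change $\ell_\tau(G)$. We may therefore assume $G,Q\in\Sc_\ep(m)$, where $m=\varrho(v)$.

By Proposition \ref{prop-chi}, both $\chi(W_i,G)$ and $\chi(W_i,Q)$ are bounded above. Their sum is $\chi(W_i,v)=O(M)$. So $\chi(W_i,G)=O(M)$ for all $i$, and hence $\|\ch(G)\|=O(M)$.

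Some invariants of $G$ are bounded independently of $M$. We have $0\le\varrho(G)\le m$, and $\rk G$ is bounded by \eqref{eq-deep}. Since $G,Q\in\Bc(\mu_1)$, we also have $0\le\varrho(G)+r(G)\le m+r(v)$. Consequently
\[
\ell_\tau(G)=e(\tau)+u_0+u_1\tau-u_2\tau^2\nu(\tau),
\]
where
\[
e(\tau)=-a(\tau)\rk G-\nu(\tau)\big(r(G)+2\tau DH\ch_1^B(G)\big)
\]
belongs to a fixed finite set of analytic functions. The numbers $u_0=D\ch_2^B(G)$, $u_1=H\ch_2^B(G)$ and $u_2=H^2\ch_1^B(G)$ have size $O(M)$, and are rational with a fixed denominator.

Suppose $\ell_\tau(G)$ is not identically zero, and let $c\tau^n$ be its leading term at $0$. The integer $n$ is bounded, because the function lies in a fixed finite-dimensional space. The functions $1,\tau,\tau^2\nu(\tau)$ have distinct orders of vanishing $n_0<n_1<n_2$; we omit the last one if $\nu\equiv0$. The vanishing of the Taylor coefficients below order $n$ determines each $u_i$ with $n_i<n$ in terms of $e$. So, given $e$ and $n$, the number $c$ is either determined or is a fixed affine function of the single $u_i$ with $n_i=n$. As $c\neq0$, it follows that $|c|$ is bounded away from zero.

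By Taylor's theorem, $\ell_\tau(G)=c\tau^n+O(M\tau^{n+1})$. For $\eta$ small this has no zero in $(0,\eta/M)$, contradicting $\ell_\ep(G)=0$.
\end{proof}

\begin{theorem}\label{thm-walls}
Let $r(v)>0$ and $0<\ep<\eta/M$. An object of class $v$ is $\nu_\ep$-(semi)stable if and only if it is limit tilt (semi)stable.
\end{theorem}

\begin{proof}
Let $F$ have class $v$, and let $J$ be the set of $\ep\in(0,\eta/M)$ for which it is $\nu_\ep$-semistable. Suppose $J\neq\emptyset$. Then $F$ lies in $\Ac$ and has no points. By Proposition \ref{prop-heart} and Lemma \ref{lem-deep}, $J$ is defined by the inequalities $\ell_\ep(G)\le0$ for the deep subobjects $G\subseteq F$. So $J$ is closed.

Near a point of $J$ only finitely many of these inequalities matter, by Lemma \ref{lem-finite}. By Lemma \ref{lem-wall}, each is either strict at that point or an identity. So $J$ is also open, and $J=(0,\eta/M)$. The same lemma shows that the subobjects with $\ell_\ep=0$ do not depend on $\ep\in J$, so stability is constant on $J$ as well. Now apply Proposition \ref{prop-limit}.
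\end{proof}

\section{Slope stability vs tilt stability}\label{sec-slope}

\subsection{The class $\gamma$}

Put $d=D\ch_2^B-a\rk$, the functional in \eqref{eq-gamma}.

\begin{lemma}\label{lem-gamma}
There are $\kappa>0$, $\beta\in\mathbb R$ and a real curve class $\gamma$ on $Y$ such that
\[
r(\Phi E[1])=\kappa\rk E,\qquad d(\Phi E[1])=\gamma\ch_1(E)+\beta\rk E
\]
for all $E\in D^b(Y)$. Moreover $\gamma Z>0$ for every prime divisor $Z$, and $\rk\Phi E\ge0$ for every torsion sheaf $E$.
\end{lemma}

\begin{proof}
For a fiber sheaf $M$ on $Y$ put $\theta(M)=\ch_3^B(\Phi M[1])$. This vanishes on $\Coh^{\le0}$, so it is unchanged by twisting $M$. We claim $\theta(M)>0$ if $\dim M=1$. After a twist, $M$ is $\Phi$-WIT$_0$, so $\Phi M$ is a $\Psi$-WIT$_1$ sheaf. By Lemma \ref{lem-fiber}, $\Phi M$ is pure with nonpositive HN slopes. If all of them were zero, $\Phi M$ would be an iterated extension of sheaves $P_y$, and $M$ would be 0-dimensional. This proves the claim.

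Let $E$ be a torsion sheaf. For general $z$, the sheaf $E|_{Y_z}$ is 0-dimensional, so $(\Phi E)|_{X_z}$ is an iterated extension of sheaves $P_y$. Hence $r(\Phi E)=0$ and $\rk\Phi E\ge0$. This gives the first formula, with $\kappa=D_S^2\,\theta(\OO_{Y_z})>0$.

If $E$ is vertical, then $d(\Phi E[1])=\theta(E|_{Y_\Gamma})$. This vanishes on $\Coh^{\le1}$, which gives the second formula. It also shows $\gamma Z>0$ when $Z$ is vertical.

If $Z$ dominates $S$, let $E=\OO_Z(n)$ with $n\gg0$, so that $\Phi E$ is a sheaf. On a general fiber, $\Phi E$ is nonzero and semistable of slope $0$. So its torsion-free quotient is $\mu_f$-semistable of slope $0$, and has $d<0$ by Lemma \ref{lem-BG}. Its torsion subsheaf is vertical and $\Psi$-WIT$_1$. It is therefore $\Phi$ of a vertical sheaf, and has $d\le0$. Thus $\gamma Z=-d(\Phi E)>0$.
\end{proof}

\begin{lemma}\label{lem-Bcirc}
\begin{itemize}
\item[(i)] If $F\in\Bc^\circ$, then $E=\Psi F$ sits in degrees $0,1$. The sheaf $H^1(E)$ is torsion and $\Phi$-WIT$_0$, with $\Phi H^1(E)\in\Bc^\circ$. The torsion subsheaf of $H^0(E)$ is $\Phi$-WIT$_1$.
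\item[(ii)] If the torsion subsheaf of $A\in\Coh(Y)$ is $\Phi$-WIT$_1$, then $\Phi A[1]\in\Bc^\circ$.
\item[(iii)] A $\Phi$-WIT$_1$ sheaf of dimension at most 1 is a fiber sheaf.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-gamma}, $\Psi$-WIT$_0$ sheaves have $r\ge0$ and $\Psi$-WIT$_1$ sheaves have $r\le0$.

(i) Every nonzero subsheaf of $H^{-1}(F)$ has $r<0$. So $H^{-1}(F)$ is $\Psi$-WIT$_1$, and $E$ sits in degrees $0,1$. Moreover $\Phi H^1(E)$ is the $\Psi$-WIT$_1$ quotient of $H^0(F)$. It lies in $\Bc^\circ$, so it has $r=0$, and $H^1(E)$ is torsion.

A nonzero $\Phi$-WIT$_0$ torsion subsheaf $M\subseteq H^0(E)$ would give a nonzero map $\Phi M\to H^{-1}(F)$. Its image has $r<0$ and its kernel has $r\le0$, whereas $r(\Phi M)=0$.

(ii) A nonzero subsheaf of $\Phi^0A$ has the form $\Phi M$, where $M$ is a $\Phi$-WIT$_0$ sheaf with a nonzero map to $A$. By hypothesis $M$ is not torsion, so $r(\Phi M)<0$. In particular $\Phi^0A$ is torsion-free. A quotient of $\Phi^1A$ of positive rank has the form $\Phi M[1]$ for a sheaf $M$. By Lemma \ref{lem-gamma}, $M$ is not torsion, so the quotient has $r>0$.

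(iii) For such a sheaf $M$, the transform $\Phi M[1]$ is a torsion sheaf. Restricting to $X_\Gamma$ gives
\[
0\le DH\ch_1(\Phi M[1])=-\operatorname{length}(M|_{Y_\Gamma})\,H\ch_2(P_y).
\]
So $M|_{Y_\Gamma}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Let $v=\ch(F)$. By Lemma \ref{lem-gamma}, $r(v)>0$. Since $s^2=\alpha(k_0+1/\ep)$, Theorem \ref{thm-walls} gives (a) $\Leftrightarrow$ (b). We show that (c) is equivalent to condition (iii) of Proposition \ref{prop-limit}.

As $\ell_0=d-\nu(0)r$ vanishes on $F$, we have
\begin{equation}\label{eq-l0}
\ell_0(\Phi E'[1])=\gamma\ch_1(E')-\mu\rk E'\qquad\text{for all }E'\in D^b(Y).
\end{equation}
By Lemma \ref{lem-Bcirc}(ii), $\Phi[1]$ takes $\Cc_\mu$ into $\Bc^\circ$. The images have no points, since $\Psi\OO_x$ is a torsion sheaf. By \eqref{eq-sign}, the inequality in (c) therefore says that $\ell_\ep(\Phi E'[1])\ (\le)\ 0$ for small $\ep$.

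\smallskip
Assume (iii). We only need to show $E\in\Cc_\mu$. Let $M$ be the torsion subsheaf of $H^0(E)$. By Lemma \ref{lem-Bcirc}, $F$ is filtered in $\Bc^\circ$ with successive factors
\[
\Phi M[1],\qquad\Phi(H^0(E)/M)[1],\qquad\Phi H^1(E).
\]
The first has $\ell_0\le0$ and the last has $\ell_0\ge0$. By \eqref{eq-l0} and the positivity of $\gamma$, both $M$ and $H^1(E)$ have dimension at most 1. Then $\Phi M[1]$ is a fiber sheaf by Lemma \ref{lem-Bcirc}(iii), and it vanishes because $\Hom(\Coh^{\le1},F)=0$.

Each saturated subsheaf $A\subseteq H^0(E)$ now gives a subobject $\Phi A[1]$ of $F$, with both it and the quotient in $\Bc^\circ$. By \eqref{eq-l0}, $\mu_\gamma(A)\le\mu$. Thus $E\in\Cc_\mu$.

\smallskip
Conversely, assume (c). Then $F$ lies in $\Bc^\circ$ and has no points. Take a triangle $G\to F\to Q$ as in (iii), and let $E'\to E\to E''$ be its image under $\Psi$. By Lemma \ref{lem-Bcirc}(i), there is an exact sequence
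\[
0\to H^0(E')\to H^0(E)\to H^0(E'')\to H^1(E')\to H^1(E)\to H^1(E'')\to0
\]
in which $H^1(E')$ is torsion. Hence
\[
\ell_0(G)=(\gamma\ch_1-\mu\rk)(H^0(E'))-\gamma\ch_1(H^1(E'))\le0 .
\]
If the inequality is strict, we are done. Otherwise $E'\in\Cc_\mu$. The torsion subsheaf $M$ of $H^0(E'')$ then has dimension at most 1, and $H^0(E'')/M$ is zero or semistable of slope $\mu$. By Lemma \ref{lem-Bcirc}, $\Phi M[1]$ is a fiber sheaf.

Let $E''_1\in\Cc_\mu$ be the cone of $M\to E''$, and complete $E\to E''_1$ to a triangle $E'_1\to E\to E''_1$. The object $E'_1$ is an extension of $M$ by $E'$, and $H^0(E'_1)\subseteq H^0(E)$, so $E'_1\in\Cc_\mu$. Its transform is an extension of $\Phi M[1]$ by $G$. It is therefore nonzero, and
\[
\ell_\ep(G)\le\ell_\ep(\Phi E'_1[1]).
\]
If $E''_1\ne0$, then (c) gives the required inequality. If $E''_1=0$, then $Q=\Phi M[1]$ is a 1-dimensional sheaf, and $\ell_\ep(G)=-\ell_\ep(Q)<0$. \qed

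\begin{proof}[Proof of Corollary \ref{cor-sheaf}]
Take a triangle as in (c). Then $H^1(E'')=0$, so $E''$ is a torsion-free sheaf of positive rank. Since $E$ is stable, $H^0(E')=0$. Thus $E'=T[-1]$ with $T=E''/E$, and $E''\subseteq E^{**}$. Conversely, every nonzero $\Phi$-WIT$_0$ subsheaf $T\subseteq E^{**}/E$ gives such a triangle. The inequality in (c) and the one in the corollary both say that $\ell_\ep(\Phi T)<0$ for small $\ep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-moduli}]
A family over a scheme of finite type is a relatively perfect complex whose derived restrictions to closed points satisfy the given condition. The functors $\Phi[1]$ and $\Psi$ induce inverse equivalences on relatively perfect complexes, compatibly with base change. By Theorem \ref{thm-main}, whose threshold depends only on $v$, they match the two conditions.
\end{proof}

\section{Weierstra{\ss} and product threefolds}\label{sec-ex}

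Let $X=Y$ be a smooth Weierstra{\ss} threefold with section $\Theta$. Let $\Phi$ be the transform given by the Poincar\'e sheaf \cite[Section 6.2]{BBH}, and let $B=0$. Write $R^1p_*\OO_X=\OO_S(-L)$, so that $\Theta^2=-\Theta p^*L$. Here $D=p^*D_S$ for any ample $\mathbb Q$-divisor $D_S$, as in Section \ref{sec-main}.

\begin{proposition}\label{prop-W}
We have $\gamma=\Theta D+(D_SL+\frac\alpha2D_S^2)f$. If $\bar\omega=\Theta+p^*A$ is an ample $\mathbb Q$-divisor, then the choices
\[
D_S=2A-L,\qquad\alpha=2(A-L)^2/D_S^2
\]
are admissible and give $\gamma=\bar\omega^2$.
\end{proposition}

\begin{proof}
Let $F=\Phi E[1]$, so that $\rk F=-f\ch_1(E)$ and $f\ch_1(F)=\rk E$. Take a smooth curve $\Gamma\subset S$. The transform of $\OO_{\Theta\cap X_\Gamma}$ is the pullback of a line bundle on $\Gamma$, and $\chi(\OO_{X_\Gamma})=\Gamma L$. Apply Riemann-Roch to the identity $\chi(\Phi\OO_{\Theta\cap X_\Gamma},F)=-\chi(\OO_{\Theta\cap X_\Gamma},E)$. Up to a multiple of $\rk E$, it gives
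\[
p^*\Gamma\cdot\ch_2(F)+(\Gamma L)\rk F=\Theta\,p^*\Gamma\cdot\ch_1(E).
\]
Taking $\Gamma$ proportional to $D_S$ gives the formula for $\gamma$.

The class $A-L=\bar\omega|_\Theta$ is ample. The class $2A-L=p_*(\bar\omega^2)$ is nef, and remains nef under small changes of $A$, so it is ample. With the stated choices, $\gamma=\Theta p^*(2A-L)+A^2f=\bar\omega^2$.
\end{proof}

For the rest of the paper, let $X=C\times S$ be as in \cite{Lo1}, with $D_S^2=2h$. Then $L=0$, and $\gamma=\frac\alpha2(\Theta/\alpha+D)^2$ is proportional to the square of the polarisation in \cite[Theorem 5.1]{Lo1}. Fix a point $c\in C$ and a smooth curve $\Gamma\subset S$, which has genus at least 2.

\begin{example}\label{ex-product}
The cohomological transform \cite[Section 2.1]{Lo1} gives
\[
s\,\nu_\omega(\Phi E[1])=\frac{\gamma\ch_1(E)-\frac ts\ch_3(E)}{2h\rk E-2\frac tsD\ch_2(E)} .
\]
Let $E$ be a $\mu_\gamma$-stable torsion-free sheaf of slope $\mu$. By Corollary \ref{cor-sheaf}, $\Phi E[1]$ is tilt stable for large $s$ if and only if every nonzero $\Phi$-WIT$_0$ subsheaf $T\subseteq E^{**}/E$ satisfies
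\[
h\,\chi(T)\le\mu\,D\ch_2(T),
\]
with equality allowed only when $h\ch_3(E)<\mu D\ch_2(E)$.

The ideal sheaf of $\{c\}\times\Gamma$ satisfies this condition, since $\mu=0$ and all nonzero subsheaves of $\OO_\Gamma$ have $\chi<0$. It violates the hypothesis in (A). The ideal sheaf of a point does not satisfy the condition.
\end{example}

\begin{example}\label{ex-sharp}
Let $M_j$ be a line bundle on $\Gamma$ with $\chi(M_j)=j$, and put
\[
L_\pm=\OO_C(\pm c)\boxtimes M_{\mp n},\qquad F_n=\OO_\Theta\oplus L_+\oplus L_- .
\]
Then $\ch(F_n)=(0,\Theta+2p^*\Gamma,0,-2n)$ and $\omega\ch_2(L_\pm)=\pm(sD_S\Gamma-tn)$. So $F_n$ is not limit tilt semistable. At the point
\[
s^2=\frac{\alpha n}{D_S\Gamma}=\frac{\alpha\,|\ch_3(F_n)|}{2D_S\Gamma},
\]
all three summands have $\nu_\omega=0$. We claim that they are semistable there when $n$ is large.

For $\OO_\Theta=\Phi\OO_X[1]$ this follows from Corollary \ref{cor-sheaf}. For $L_\pm$, we have $\omega_\ep^2\ch_1(L_\pm)=O(\ep)$, while the gap for $\tilde\mu_\ep$ has order $\sqrt\ep$. So the quotient by a deep subobject has $H^{-1}=0$, and deep subobjects are subsheaves. All subsheaves have $\omega\ch_2\le0$, and Lemma \ref{lem-deep} proves the claim.

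Thus $F_n$ is tilt semistable at this point, while $\ch_0,\ch_1,\ch_2$ do not depend on $n$. The factor $1+|\ch_3(F)|$ in Theorem \ref{thm-main} therefore cannot be replaced by a function of slower growth.
\end{example}

\end{document}
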